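# Local AdS₄ Interactions from Collective Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The null-plane map from the bi-local field of the free O(N) model to higher-spin fields in AdS₄ is extended to the first interacting order. An explicit canonical transformation of order $N^{-1/2}$ gives bulk fields whose boundary values are the conserved currents and whose Hamiltonian is local. It is unique up to local field redefinitions. The cubic Hamiltonian then follows for all spins. It consists of Metsaev's light-cone vertices with couplings $1/\Gamma(h_1+h_2+h_3)$, together with an explicit boundary term.

## I. Introduction

A constructive account of AdS/CFT should exhibit the bulk fields as operators of the boundary theory and explain why they interact locally. The simplest setting is the duality between the free O(N) vector model in three dimensions and higher-spin gravity in AdS₄ [1].

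Collective field theory [2] describes the singlet sector of this model by a bi-local field, with $1/N$ as the coupling. De Mello Koch, Jevicki, Jin and Rodrigues [3] found a canonical transformation from the null-plane bi-local coordinates to those of AdS₄ and a spin angle. It carries the conformal generators into those of free light-cone higher-spin fields [4]. Its boundary dictionary, other gauges, and its relation to standard bulk reconstruction were worked out later [5–7]. These maps are linear in the bi-local field, as are the covariant maps of [8]. The comparison of interactions was left open in [3], and it was observed in [9] that the collective vertices do not become local under the linear map.

The cubic interactions are known by other means. Metsaev classified the light-cone vertices in AdS₄ [10], and Kozaki and Neiman recently obtained compact expressions for them [11]. The couplings $1/\Gamma(h_1+h_2+h_3)$ were found from quartic consistency in flat space [12]. They were obtained in AdS by matching correlators [13] and by a light-front bootstrap [14]; see also [15]. These works start from local bulk fields and do not construct them in the vector model.

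Here we give that construction. As in [16], the bulk field is corrected by double-trace terms. We ask for canonical fields $\Phi_h$, with even helicity $h$, that have three properties through order $N^{-1/2}$:

1. The seven generators that preserve the null plane keep their free quadratic form.
2. The boundary value of $\Phi_{\pm s}$ is the light-cone component $j_s$ of the spin-$s$ current.
3. The other three generators are local in the transverse coordinates $x,z$. Inverse powers of $p^+$ are allowed, as usual in light-cone gauge.

We show that these conditions have a solution, Eq. (18), and that it is unique up to local redefinitions. The resulting Hamiltonian is Eq. (29). The new results are the nonlinear map, its uniqueness and, to our knowledge, the boundary vertex for general spins. The known bulk vertices and couplings come out of the construction and are never assumed.

Section II expands the currents in collective oscillators. Section III gives the linear map in operator form. The nonlinear map is constructed in Section IV and its Hamiltonian is computed in Section V. Uniqueness is proved in Section VI, and the Conclusion discusses the results.

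## II. Collective fields and conformal currents

We quantize on $x^+=0$ and write $\beta=p^+$, omitting the modes with $\beta=0$. The field is

$$
\phi^a(x^-,x)=\int\frac{d\beta}{\sqrt{2\pi}}\,e^{i\beta x^-}\phi^a(\beta,x),
$$

with $\phi^a(\beta,x)=a^a(\beta,x)/\sqrt{2\beta}$ for $\beta>0$ and $\phi^a(-\beta,x)=\phi^a(\beta,x)^\dagger$.

Regard $a$ as an even function of the real spinor $\rho=(u,y)=\sqrt\beta\,(1,x)$. Then $\int d\beta\,dx=\int_{\mathbb R^2}d^2\rho$, and the conformal generators take Dirac's singleton form [17]. Up to normalization and linear combinations within each line, they are

$$
\begin{aligned}
P^+,J^{+x},K^+&:\quad u^2,\ \ uy,\ \ y^2,\\
P^x,K^x,D,J^{+-}&:\quad u\partial_y,\ \ y\partial_u,\ \ u\partial_u+\tfrac12,\ \ y\partial_y+\tfrac12,\\
H,J^{-x},K^-&:\quad -\tfrac12\partial_y^2,\ \ \partial_u\partial_y,\ \ \partial_u^2 .
\end{aligned}\tag{1}
$$

The first two lines are the kinematical generators. The second line generates $GL(2,\mathbb R)$ acting on $\rho$.

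On singlets the bilinears have the Holstein–Primakoff representation [6,9]

$$
\begin{aligned}
a(\rho_1)\cdot a(\rho_2)&=\sqrt{2N}\,\big[b(\rho_1,\rho_2)+O(1/N)\big],\\
a^\dagger(\rho_1)\cdot a(\rho_2)&=2\int d^2\rho\;b^\dagger(\rho,\rho_1)\,b(\rho,\rho_2).
\end{aligned}\tag{2}
$$

Here $b$ is symmetric, even in each argument, and canonical, with number operator $\int d^2\rho_1d^2\rho_2\,b^\dagger b$. The second relation is exact, so all ten generators are quadratic in $b$.

The interaction appears in the currents instead. For even $s$, the component $J^{+\cdots+}$ is proportional to $\beta^sj_s$, where

$$
j_s(\beta,x)=\sqrt{\frac{2}{\pi N}}\int_{-\infty}^{\infty} d\beta_1\,
T_s\Big(\frac{2\beta_1-\beta}{\beta}\Big):\!\phi(\beta_1,x)\cdot\phi(\beta-\beta_1,x)\!:\tag{3}
$$

and $T_s$ is the Chebyshev polynomial. The other components follow by Lorentz transformations.

Take $\beta>0$. Put $\beta_1=\beta\cos^2(\theta/2)$ in the $aa$ term and $\beta_1=\beta\cosh^2(\eta/2)$ in the $a^\dagger a$ term. Then (2) gives, up to $O(1/N)$,

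$$
j_s=\frac1{2\sqrt\pi}\int_0^{2\pi}\!d\theta\,\cos s\theta\;b(\rho_1,\rho_2)
+\sqrt{\frac2{\pi N}}\int_{-\infty}^{\infty}\!d\eta\,\cosh s\eta\int d^2\rho\;b^\dagger(\rho,\rho'')\,b(\rho,\rho').\tag{4}
$$

The spinors $\rho_1,\rho_2,\rho',\rho''$ equal $\sqrt\beta\,(1,x)$ multiplied by $\cos\frac\theta2$, $\sin\frac\theta2$, $\cosh\frac\eta2$ and $\sinh\frac\eta2$, respectively. A bulk field linear in $b$ cannot reproduce the second term of (4).

## III. Conformal transformations in bulk variables

Combine the two spinors of the bi-local field into

$$
\omega=\rho_1-i\rho_2=\sqrt\beta\,e^{-i\theta/2}\,(1,w),\qquad w=x+iz .\tag{5}
$$

For $u_1,u_2>0$ this gives $z=(x_1-x_2)u_1u_2/\beta$ and $\theta=2\arctan(u_2/u_1)$, which is the map of [3]. Similar spinor forms of the Flato–Fronsdal theorem [17] appear in [18].

The measure is $d^2\rho_1d^2\rho_2=\frac14\beta\,d\beta\,d\theta\,d^2w$, with $0\le\theta<4\pi$. The symmetries of $b$ are generated by $\omega\to\bar\omega$ and $\omega\to i\omega$. We may therefore expand

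$$
b(\omega)=\frac1{\sqrt\pi}\sum_{h\ \rm even}e^{ih\theta}\psi_h(\beta,w),\qquad
\psi_h(\beta,\bar w)=\psi_{-h}(\beta,w).\tag{6}
$$

The independent fields live at $z>0$, and the reflection property encodes their boundary conditions. Define $\psi_h(-\beta,w)=\psi_{-h}(\beta,w)^\dagger$. Then $b^\dagger$ has the expansion (6) with $\beta\to-\beta$, and

$$
[\psi_h(\beta,w),\psi_{h'}(\beta',w')]=\frac{\delta(\beta+\beta')}{2\beta}
\Big[\delta_{h,-h'}\,\delta^2(w-w')+\delta_{h,h'}\,\delta^2(w-\bar w')\Big].\tag{7}
$$

The first term of (4) is $\psi_s|_{z=0}$.

The first line of (1) acts by multiplication with

$$
q=\beta\,(1,\ x,\ |w|^2).
$$

The Hamiltonian acts as

$$
[H,\psi_h]=\frac{\partial_x^2+\partial_z^2}{2\beta}\,\psi_h .\tag{8}
$$

For $\omega\to g\omega$ with $g\in SL(2,\mathbb R)$, put $J=g_{00}+g_{01}w$. Then

$$
w'=\frac{g_{10}+g_{11}w}{J},\qquad \beta'=|J|^2\beta,\qquad
\psi_h(\beta,w)\to(\bar J/J)^h\,\psi_h(\beta',w').\tag{9}
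$$

In particular, $K^x$ acts as $-i/2$ times

$$
2x\beta\,\partial_\beta+(z^2-x^2)\partial_x-2xz\,\partial_z-2ihz .\tag{10}
$$

The remaining scaling is $\psi_h(\beta,w)\to t^2\psi_h(t^2\beta,w)$.

The operators $P^+,P^x,H,K^x$ generate the whole algebra. They coincide with Metsaev's free generators [10], including ordering terms, up to the sign convention for helicity.

All identities below are between matrix elements. The states contain finitely many quanta and helicities, with wave functions that are smooth and compactly supported in $\beta>0$ and $w\in\mathbb C$. The generators preserve this space of states. A normal-ordered product $\psi\psi\psi$ has a test function as its matrix element.

## IV. Mapping to AdS₄ with interactions

### A. Kinematics of three fields

A cubic operator that commutes with $P^+,J^{+x},K^+$ is supported on

$$
q_1+q_2+q_3=0 .\tag{11}
$$

With $(i,j,k)$ cyclic, define

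$$
\alpha_i=\frac{\beta_j-\beta_k}{3},\qquad B=\beta_1\beta_2\beta_3,\qquad
E=\sum_i\beta_iz_i,\qquad w_{ij}=w_i-w_j .
$$

Since $\sum\beta_i=0$, we have

$$
\sum\alpha_i=\sum\beta_i\alpha_i=0,\qquad \sum\beta_i\alpha_i^2=-B,\qquad \alpha_i-\alpha_j=-\beta_k .
$$

Let $\gamma_i=1/(3\beta_i)+\gamma$, with $\gamma$ chosen so that $\sum\beta_i\gamma_i^2=0$. Introduce complex coordinates $W,\zeta,Y$ by

$$
w_i=W+\alpha_i\zeta+\gamma_iY,\qquad W=X+iZ .
$$

Then $Y=\sum\beta_iw_i$ and $\sum\beta_i|w_i|^2=W\bar Y+\bar WY-B|\zeta|^2$. Comparing the determinants of this form in the two bases shows that the Jacobian is one.

The constraints (11) now say that $Y=iE$ and that

$$
R\equiv 2EZ-B|\zeta|^2=0 .\tag{12}
$$

This is a light cone in the four-dimensional space $(Z,E,\zeta)$. The lines through its apex form a sphere, with complex coordinate $\xi=-iB\zeta/E$. Equivalently,

$$
\xi+\alpha_k=\frac{i\beta_i\beta_jw_{ij}}{E}.\tag{13}
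$$

Define

$$
\tau_i=\frac{i\beta_i\,w_{ij}w_{ki}}{w_{jk}\,E}
=\frac{(\xi+\alpha_j)(\xi+\alpha_k)}{\beta_i(\xi+\alpha_i)} .\tag{14}
$$

For a triple $\mathbf h$ of even helicities with sum $\Lambda$, set

$$
f_{\mathbf h}(\xi)=\prod_i\tau_i^{h_i}=\prod_i\beta_i^{-h_i}(\xi+\alpha_i)^{\Lambda-2h_i},\qquad
F_{\mathbf h}=f_{\mathbf h}(\xi)+f_{-\mathbf h}(\bar\xi).\tag{15}
$$

Products of this kind are familiar from three-point amplitudes and higher-spin invariant correlators [18,19]. The function $F_{\mathbf h}$ is symmetric under permutations of the legs, because the $\tau_i$ are permuted up to a sign.

We also need the reflection $\sigma_3:w_3\to\bar w_3$. It preserves (11) and sends $E$ to $E'=E-2\beta_3z_3$. The constraints give

$$
\beta_1w_{13}+\beta_2w_{23}=iE,\qquad \beta_1|w_{13}|^2+\beta_2|w_{23}|^2=-2Ez_3 .
$$

Taking the modulus squared of the first relation and using the second yields $\beta_1\beta_2|w_{12}|^2=-EE'$. By (13), the reflection therefore acts on the sphere as

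$$
(\xi'+\alpha_3)(\bar\xi+\alpha_3)=-\beta_1\beta_2 .\tag{16}
$$

Substitution in (14) gives $\tau_3'=\bar\tau_3$ and $\tau_{1,2}'=1/\bar\tau_{1,2}$. The same holds for each leg. If $\sigma_k\mathbf h$ denotes $\mathbf h$ with $h_k$ reversed, we obtain

$$
F_{\sigma_k\mathbf h}\circ\sigma_k=F_{\mathbf h}.\tag{17}
$$

This matches the reflection property in (6).

The poles of $F_{\mathbf h}$ can lie only at $\xi=\infty$ and $\xi=-\alpha_k$. The first point is the line $w_1=w_2=w_3$. By (16), the other three are its reflections. These four lines are exactly the configurations in which the three fields sit at the same point of AdS₄.

### B. The map: canonical transformation

The bulk fields are

$$
\boxed{
\begin{aligned}
\Phi_h&=\psi_h+[S,\psi_h]+O(1/N),\\
S&=-\frac\kappa3\sum_{\mathbf h}\int\prod_{i=1}^3\big(\beta_i\,d\beta_i\,d^2w_i\big)\;
\delta^3\Big(\sum_i q_i\Big)\,F_{\mathbf h}\,:\!\psi_{h_1}\psi_{h_2}\psi_{h_3}\!:
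\end{aligned}}\tag{18}
$$

where $\kappa=(2\pi^3N)^{-1/2}$. The $\beta_i$ run over $\mathbb R$ and the $w_i$ over $\mathbb C$.

The poles are regulated by restricting to $\epsilon<|\tau_1|<1/\epsilon$ and letting $\epsilon\to0$. By (14), $\tau_1$ has a simple zero or pole at each of the four points. The limit is thus the Cauchy principal value on the sphere, which exists and is independent of the local holomorphic coordinate [20]. In particular it respects permutations and reflections.

Hermitian conjugation reverses $\beta_i$ and $h_i$. The $\tau_i$ are unchanged, $\overline{F_{\mathbf h}}=F_{-\mathbf h}$, and $B$ changes sign. Hence $S^\dagger=-S$. By the Jacobi identity, $\Phi_h$ obeys (7) through order $N^{-1/2}$.

We next check that $S$ commutes with the kinematical generators.

- For the first line of (1), this follows from the delta function.
- Under $SL(2,\mathbb R)$, the measures $\beta\,d\beta\,d^2w$, the delta function and $E$ are invariant, while $w_{ij}'=w_{ij}/(J_iJ_j)$. Both $\tau_i$ and $1/\bar\tau_i$ are therefore multiplied by $\bar J_i/J_i$. This is exactly the phase required by (9).
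- Under $\beta\to t^2\beta$, the $\tau_i$ are invariant. The fields and the delta function each supply $t^6$, and the measure supplies $t^{-12}$.

The regulator is invariant under all of these, because $|\tau_1|$ is. This establishes property 1.

### C. Boundary values

Equations (7) and (17) give

$$
[S,\psi_h(\beta,w)]=-\kappa\sum_{h_1,h_2}\int\prod_{i=1}^2\big(\beta_i\,d\beta_i\,d^2w_i\big)\,
\delta^3(q_1+q_2-q)\,F_{h_1,h_2,-h}:\!\psi_{h_1}\psi_{h_2}\!:,\tag{19}
$$

where the third leg has $\beta_3=-\beta$ and $w_3=w$.

We first show that the limit $z\to0$ exists. Fix the $\beta_i$ and $x_3$, and replace $\psi\psi$ by a test function $\chi$. Write the points of the cone as $rn$, with $r\in\mathbb R$ and $n$ on a spherical section. The measure is $|r|\,dr\,d\Omega$. Since $z_3$ is a linear coordinate, $z_3=r\ell(n)$, and the integral at $z_3=z$ is

$$
|z|\int d\Omega\;F\,\ell^{-2}\,\chi(zn/\ell).\tag{20}
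$$

At the four poles $\ell\neq0$, so their neighborhoods contribute $O(|z|)$. The dual norm of $z_3$ in the quadratic form $R$ is $1/\beta_3$, so $z_3$ is timelike exactly when $\beta_1\beta_2>0$. In that case $\ell$ has no zeros and all of (20) is $O(|z|)$.

If $\beta_1\beta_2<0$, then $\ell$ has a simple zero along a circle. Near the circle, change variables from $\ell$ to $r=z/\ell$. Dominated convergence shows that (20) tends to the integral of $F\chi$ against $\delta(R)\delta(z_3)$.

We may thus set $z=0$ in (19), and $x=0$ by translation invariance. Take $\beta>0$. The two regions with $\beta_1\beta_2<0$ contribute equally, so let $\beta_1>0>\beta_2$. Put $u'=\sqrt\beta\cosh\frac\eta2$ and $u''=\sqrt\beta\sinh\frac\eta2$. The constraints are solved by

$$
\beta_1=u^2+u'^2,\quad w_1=\frac{y}{u-iu'},\qquad
\beta_2=-(u^2+u''^2),\quad w_2=\frac{y}{u-iu''}.\tag{21}
$$

These are the bulk coordinates of $b(\rho,\rho')$ and $b^\dagger(\rho,\rho'')$ in (4), with $\rho=(u,y)$. As $(\eta,u,y)$ runs over $\mathbb R^3$, almost every solution occurs once. The signs of $y$ and $\eta$ record those of $z_1$ and $z_1z_2$.

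For each leg, $|\beta|\,d\beta\,d^2w=d^3q/(2|\beta z|)$. Here $q_1=(u^2+u'^2,\,uy,\,y^2)$, so

$$
d^3q_1=2y^2|u'u''|\,d\eta\,du\,dy,\qquad |\beta_1z_1\,\beta_2z_2|=y^2|u'u''| .
$$

After the delta function is integrated, the absolute value of the measure in (19) is therefore $\frac12\,d\eta\,du\,dy$.

Inserting (21) and $E=y(u'-u'')$ in (14) gives

$$
\tau_1=\frac{u+iu'}{u-iu'}=e^{i\theta_1},\qquad
\tau_2=-\frac{u+iu''}{u-iu''}=-e^{i\theta_2},\qquad
\tau_3=\frac{u'+u''}{u'-u''}=e^{\eta}.
$$

Hence $F_{h_1,h_2,-h}=2\cosh(h\eta)\,e^{ih_1\theta_1+ih_2\theta_2}$. The helicity sums rebuild $b^\dagger b$ through (6), and

$$
[S,\psi_{\pm s}]\big|_{z=0}=2\pi\kappa\int d\eta\,\cosh s\eta\int d^2\rho\;b^\dagger(\rho,\rho'')\,b(\rho,\rho').\tag{22}
$$

Since $2\pi\kappa=\sqrt{2/(\pi N)}$, this is the second term of (4). The case $\beta<0$ follows by conjugation. This establishes property 2.

## V. The bulk Hamiltonian

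Each generator is a quadratic expression $G_2[\psi]$. In the new variables it becomes

$$
G=G_2[\Phi]+[G_2,S]+O(1/N).
$$

We must therefore compute $H_3=[H_2,S]$.

### A. The wave operator on the cone

Let $\chi(Z,E,\zeta)$ be a matrix element of $\psi\psi\psi$ at ${\rm Re}\,Y=0$, integrated over $X$. By (8), the commutator with $H_2$ acts on it as

$$
L=\sum_i\frac{\partial_{x_i}^2+\partial_{z_i}^2}{2\beta_i}
=\partial_Z\partial_E-\frac2B\,\partial_\zeta\partial_{\bar\zeta}.
$$

A total $X$ derivative has been dropped in the second form. For a function $G$ on the sphere, we need

$$
I[G]=B\int dZ\,dE\,d^2\zeta\;\delta(R)\,G\,L\chi .
$$

With $\nu=1/\xi$, the cone and its measure are

$$
\zeta=2iZ\bar\nu,\qquad E=2BZ|\nu|^2,\qquad \delta(R)\,dZ\,dE\,d^2\zeta=2|Z|\,dZ\,d^2\nu .
$$

In the coordinates $(Z,\zeta,R)$,

$$
L=2R\,\partial_R^2+2\big(2+Z\partial_Z+\zeta\partial_\zeta+\bar\zeta\partial_{\bar\zeta}\big)\partial_R-\frac2B\,\partial_\zeta\partial_{\bar\zeta}.
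$$

We restrict to $R=0$ and use $(Z,\nu)$ as coordinates. With $\chi_E=\partial_E\chi=2Z\partial_R\chi$, this gives

$$
2|Z|\,L\chi=2\,{\rm sgn}(Z)\,\partial_Z(Z\chi_E)-\frac1{B|Z|}\,\partial_\nu\partial_{\bar\nu}\chi .
$$

The first term integrates to zero on each half-line. Consequently

$$
I[G]=-\int d^2\nu\;G\,\partial_\nu\partial_{\bar\nu}U,\qquad
U(\nu)=\int\frac{dZ}{|Z|}\Big[\chi-\chi(0)\,\Theta(1-|Z|)\Big].\tag{23}
$$

The function $U$ is smooth. Changing variables from $Z$ to $E$ shows that near $\nu=\infty$ it equals $-4\chi(0)\ln|\nu|$ plus a smooth function of $\xi$.

For $G=1$, Gauss's theorem gives

$$
I[1]=2\pi\chi(0).\tag{24}
$$

For $G=\xi^m=\nu^{-m}$ with $m\ge1$, there is no contribution from infinity. The identity $\partial_{\bar\nu}\nu^{-m}=\pi(-\partial_\nu)^{m-1}\delta^2(\nu)/(m-1)!$ gives $I[\xi^m]=\pi\,\partial_\nu^mU(0)/(m-1)!$. At $\bar\nu=0$, only the argument $\bar\zeta=-2iZ\nu$ of $\chi$ depends on $\nu$. Hence

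$$
I[\xi^m]=\frac{\pi}{(m-1)!}\int\frac{dZ}{|Z|}\,(Z\mathbb P)^m\chi\,\Big|_{E=\zeta=0},\qquad
\mathbb P=-2i\partial_{\bar\zeta}=\sum_i\alpha_i(\partial_{z_i}-i\partial_{x_i}).\tag{25}
$$

For $\bar\xi^m$, replace $\mathbb P$ by $\bar{\mathbb P}=\sum_i\alpha_i(\partial_{z_i}+i\partial_{x_i})$. Both (24) and (25) involve only coincident points. The mechanism resembles the holomorphic anomaly of gauge theory amplitudes [21].

### B. The vertices

Expand $f_{\mathbf h}=\sum_{m\le\Lambda}v^{\mathbf h}_m\xi^m$ at infinity. The coefficients are given by

$$
\sum_{n\ge0}v^{\mathbf h}_{\Lambda-n}\,t^n=\prod_i\beta_i^{-h_i}(1+\alpha_it)^{\Lambda-2h_i},\tag{26}
$$

with $v^{\mathbf h}_m=0$ for $m>\Lambda$. The singular part of $F_{\mathbf h}$ at infinity is

$$
V_{\mathbf h}(\xi)=\sum_{m\ge1}\big(v_m^{\mathbf h}\xi^m+v_m^{-\mathbf h}\bar\xi^m\big).
$$

By (17), the singular part at $-\alpha_k$ is $V_{\sigma_k\mathbf h}\circ\sigma_k$. Subtracting all four leaves a bounded harmonic function on the sphere, which is a constant:

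$$
F_{\mathbf h}=V_{\mathbf h}+\sum_kV_{\sigma_k\mathbf h}\circ\sigma_k+c_{\mathbf h}.\tag{27}
$$

Evaluating at $\xi=\infty$ gives

$$
c_{\mathbf h}=v_0^{\mathbf h}+v_0^{-\mathbf h}-\sum_k\sum_{m\ge1}\big(v_m^{\sigma_k\mathbf h}+v_m^{-\sigma_k\mathbf h}\big)(-\alpha_k)^m .\tag{28}
$$

The reflections in (27) can be absorbed into the fields by (6). Inside $S$ we may therefore replace $F_{\mathbf h}$ by $4V_{\mathbf h}+c_{\mathbf h}$ and apply (24) and (25). Reflecting all three legs shows that $Z<0$ contributes as much as $Z>0$. In $x^-$ space, $\int d^3\beta\,\delta(\sum\beta_i)$ becomes $\sqrt{2\pi}\int dx^-$. The overall factor is $-\frac{\kappa}{3}\,8\pi\sqrt{2\pi}=-8/(3\sqrt N)$, and

$$
\boxed{
\begin{aligned}
H_3=-\frac{8}{3\sqrt N}\sum_{\mathbf h}\int dx^-dx\,\Bigg\{&\int_0^\infty dz\sum_{m\ge1}\frac{z^{m-1}}{(m-1)!}
\Big(v_m^{\mathbf h}\,\mathbb P^m+v_m^{-\mathbf h}\,\bar{\mathbb P}^m\Big)\Phi_{h_1}\Phi_{h_2}\Phi_{h_3}\\
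&+\frac{c_{\mathbf h}}4\,\Phi_{h_1}\Phi_{h_2}\Phi_{h_3}\Big|_{z=0}\Bigg\}.
\end{aligned}}\tag{29}
$$

Here $\beta_i=-i\partial/\partial x_i^-$, and the fields are placed at one point after differentiation. Each vertex has at most $|\Lambda|$ transverse derivatives. Its coefficients are polynomials in the $\beta_i$ and their inverses.

The generators $J^{-x}$ and $K^-$ are obtained from $H$ by one and two commutators with $K^x$. Since $K^x$ commutes with $S$ and acts by the differential operator (10), their cubic parts are local too. This establishes property 3. The $so(3,2)$ algebra holds to this order, with all boundary terms included, because the generators are those of the vector model.

### C. Comparison with higher-spin theory

For $\Lambda>0$, the leading term of the vertex in (29) is

$$
\frac1{\Gamma(\Lambda)}\,\frac{(z\mathbb P)^\Lambda}{z\,\beta_1^{h_1}\beta_2^{h_2}\beta_3^{h_3}} .\tag{30}
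$$

This is Metsaev's leading term, with the couplings of [12–15]. There is no bulk vertex for $\Lambda=0$.

The lower terms agree as well. Define $\mathbb M=\sum h_i\alpha_i$, $\mathbb N=\sum\alpha_i\beta_i\partial_{\beta_i}$ and $\Delta=\sum\beta_i^2$. One has $\mathbb N\alpha_i=\Delta/9-\alpha_i^2$. Logarithmic differentiation of (26) then gives

$$
n\,v_{\Lambda-n}=(\mathbb N-\mathbb M)\,v_{\Lambda-n+1}-\frac\Delta9(\Lambda-n+2)\,v_{\Lambda-n+2}.
$$

Up to sign conventions, this is the recursion generated by the ordered exponential of [10], quoted as Eq. (1.25) of [14].

The normalization can be tested in two independent ways.

First, for $\mathbf h=(2,2,-2)$, Eq. (29) gives a leading vertex of magnitude $16N^{-1/2}z\,\mathbb P^2\beta_3^2/(\beta_1\beta_2)^2$. In Einstein gravity with AdS radius $\ell_{\rm AdS}$, the coefficient of this structure is $\sqrt{8\pi G_N}/\ell_{\rm AdS}$. We obtain

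$$
\frac{32\,\ell_{\rm AdS}^2}{\pi G_N}=N .
$$

This is the standard holographic relation for the stress-tensor two-point function of $N$ real scalars.

Second, $c_{000}=2$, so the scalar has the boundary potential $-4\Phi_0^3/(3\sqrt N)$. With the Neumann boundary propagator $1/|p|$, this gives

$$
\langle j_0j_0j_0\rangle=\frac{8}{\sqrt N\,|p_1||p_2||p_3|}.
$$

This equals the triangle diagram for $j_0=2\phi^2/\sqrt N$. Boundary terms are known to produce three-point functions of dimension-one scalars in this way [22]. Equation (28) supplies them for every spin; for example, $c_{200}=7\alpha_1^2/\beta_1^2-1$.

## VI. Uniqueness

Suppose that a second cubic generator $S'$ also gives fields with properties 1–3. We allow its kernel to be any distribution in the $w_i$ that depends smoothly on $\beta_i\ne0$. Let $\mathcal D_{\mathbf h}$ be the kernel of $S'-S$, symmetrized under permutations and reflections. We show that it vanishes away from coincident points.

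By property 1, $\mathcal D_{\mathbf h}$ is annihilated by $\sum q_i$. It is also independent of $X$ and homogeneous of degree $-3$ in the $w_i$. Away from the apex it therefore has the form

$$
\mathcal D_{\mathbf h}=\delta^3\Big(\sum q_i\Big)\,G_{\mathbf h},
$$

where $G_{\mathbf h}$ is a distribution on the sphere, possibly different on the two halves of the cone.

Consider one half. By property 3, $[H_2,S'-S]$ vanishes off the four lines. For test functions supported away from these lines, $U$ in (23) is an arbitrary test function on the sphere with four punctures. Thus $G_{\mathbf h}$ is harmonic, and in particular smooth, on the punctured sphere.

Two of the $\beta_i$ have the same sign. Call one of these legs 3, so that $\beta_1\beta_2<0$. Then $z_3$ is spacelike, $\sigma_3$ preserves each half of the cone, and (16) is inversion in the circle $z_3=0$. Property 2, tested away from coincident points, says that $G_{\mathbf h}$ vanishes on this circle.

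The sum $G_{\mathbf h}+G_{\sigma_3\mathbf h}$ is even under the inversion, so its normal derivative also vanishes there. A harmonic function with zero Cauchy data vanishes on a connected domain. Hence $G_{\mathbf h}+G_{\sigma_3\mathbf h}=0$ on the punctured sphere.

Finally, add the conditions of $K^x$ invariance for $\mathbf h$ and $\sigma_3\mathbf h$. By (10), every term acts on the vanishing sum except the one containing $h_3$. What remains is

$$
h_3z_3\,(G_{\mathbf h}-G_{\sigma_3\mathbf h})=0 .
$$

For $h_3\neq0$ the difference vanishes by continuity, and for $h_3=0$ it vanishes trivially. Therefore $G_{\mathbf h}=0$.

The kernel of $S'-S$ is thus supported at coincident points, and it generates a local field redefinition. Modulo such redefinitions, the vector model determines the map (18) and the Hamiltonian (29).

## VII. Conclusion / Origin of the bulk interaction

We have extended the map of [3] to order $N^{-1/2}$, and shown that the collective theory is local in AdS₄ at this order. The correction has a simple geometry. By (11), a pair of bi-local quanta, with constituents $(\beta_a,x_a)$ and total momentum $\beta$, contributes to the bulk field at

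$$
z^2=\frac1{\beta^2}\sum_{1\le a<b\le4}\beta_a\beta_b\,(x_a-x_b)^2 .
$$

This is the four-body form of the radial coordinate of [3].

The weight $F_{\mathbf h}$ of this contribution is the harmonic continuation of the form factor of the currents. Its poles lie at coincident bulk points and produce the local vertices. The coupling $1/\Gamma(\Lambda)$ is the factorial in Cauchy's formula for a pole of order $\Lambda$. The constant left after the poles are subtracted is the boundary interaction.

The result concerns the first interacting order of the $1/N$ expansion, and we make no claim about locality at order $1/N$. There the helicity sums are infinite, and other approaches find nonlocal quartic vertices [23]. Equation (18) fixes the canonical variables in which that question can be posed directly in the vector model.
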